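\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{ThmA}{Theorem A}

\def\re{\mathbb{R}}
\def\N{\mathbb{N}}
\def\pd{\partial}
\def\ep{\varepsilon}
\def\w{\omega}
\def\la{\lambda}

\begin{document}

\begin{frontmatter}

\title{Critical Caffarelli-Kohn-Nirenberg inequalities\\ via a dilation difference}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sano, Shaimerdenov and Sugimura recently determined all exponents for which
Caffarelli-Kohn-Nirenberg inequalities with logarithmic weights hold on a ball.
We give a short proof of their theorem. A radial change of variables turns the
logarithms into powers, and passing from $v$ to the difference $v(y)-v(2y)$ reduces
the problem to a sum over dyadic annuli. All dimensions are treated at once, and no
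weighted inequality is quoted.
\end{abstract}

\end{frontmatter}

%
%
\section{Introduction and main theorem}\label{S Intro}

Let $n\in\N$. The interpolation theorem of Caffarelli, Kohn and Nirenberg can be
stated as follows. We recall it for comparison only.

\begin{ThmA}[\cite{CKN}]
Suppose that $0<a\le 1$, $p,q\ge1$, $r>0$ and $\alpha,\beta,\gamma>-n$. The inequality
\begin{align*}
\left(\int_{\re^n}|x|^\gamma|u|^r\,dx\right)^{\frac1r}
\le C\left(\int_{\re^n}|x|^\alpha|\nabla u|^p\,dx\right)^{\frac ap}
\left(\int_{\re^n}|x|^\beta|u|^q\,dx\right)^{\frac{1-a}q}
\end{align*}
holds on $C_0^\infty(\re^n)$ with some $C>0$ exactly when
\begin{gather*}
\frac{\gamma+n}{r}=a\,\frac{\alpha+n-p}{p}+(1-a)\frac{\beta+n}{q},\qquad
\frac1r\ge\frac ap+\frac{1-a}q-\frac an,\\
\text{and}\qquad \frac1r\le\frac ap+\frac{1-a}q
\quad\text{if}\quad \frac{\alpha+n-p}{p}=\frac{\gamma+n}{r}.
\end{gather*}
\end{ThmA}

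At the critical triple $(\alpha,\beta,\gamma)=(p-n,-n,-n)$, one works on a ball $B_R$
and corrects the weights by logarithms. For $a=1$ this leads to the critical Hardy type
inequalities, which go back to Leray \cite{Leray}; see e.g. \cite{HK,H}. The full range
was settled by Sano, Shaimerdenov and Sugimura. Our purpose is to give a simpler proof
of their result.

\begin{theorem}[{\cite[Theorem 1]{SSS}}]\label{Thm CCKN}
Suppose that $0<a\le1$, $p,q\ge1$, $r>0$, $\alpha\in\re$ and $\beta,\gamma>1$, and put
\begin{align*}
P=\frac{\alpha-1+p}{p},\qquad Q=\frac{\beta-1}{q},\qquad G=\frac{\gamma-1}{r}.
\end{align*}
The inequality
\begin{align}\label{CCKN}
\left(\int_{B_R}\frac{|u|^r\,dx}{|x|^n(\log\frac{eR}{|x|})^\gamma}\right)^{\frac1r}
\le C\left(\int_{B_R}\frac{|x|^p|\nabla u|^p\,dx}{|x|^n(\log\frac{eR}{|x|})^\alpha}\right)^{\frac ap}
\left(\int_{B_R}\frac{|u|^q\,dx}{|x|^n(\log\frac{eR}{|x|})^\beta}\right)^{\frac{1-a}q}
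\end{align}
holds for all $u\in C_0^\infty(B_R)$ with some $C>0$ if and only if
\begin{align}
&\text{(Scale balance)}&& G\ge aP+(1-a)Q,\label{C1}\\
&\text{(Midpoint balance)}&& \frac1r\ge\frac ap+\frac{1-a}q-\frac an,\label{C2}\\
&\text{(Balance at $0$)}&& \frac1r\le\frac ap+\frac{1-a}q\quad\text{if}\quad P=G=Q.\label{C3}
\end{align}
\end{theorem}

\begin{remark}\label{Rem a=1}
For $a=1$ the last factor of \eqref{CCKN} is absent, and, as in \cite{SSS}, the
hypothesis in \eqref{C3} means $P=G$. We build this in by choosing the idle
parameters to be $q=1$ and $Q=G$ whenever $a=1$.
\end{remark}

The sufficiency proof in \cite{SSS} has four parts. The case $n=1$ is deduced from
Theorem A. For $n\ge2$, the case $a=1$ and two ranges with $a<1$ are treated separately,
and $u$ is split into its spherical mean and a remainder. The tools include two weighted
Hardy inequalities, a radial lemma, and Poincar\'e and Gagliardo-Nirenberg inequalities
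for functions of mean zero. We replace all this by two observations.

\begin{itemize}
\item[(a)] The substitution $|y|=1/\log\frac{eR}{|x|}$ turns the three weights into
powers. It distorts the angular derivative, but in the favorable direction.
\item[(b)] The difference $w(y)=v(y)-v(2y)$ controls the norm of $v$ on the left-hand
side, while the gradient of $v$ controls both $\nabla w$ and $w$ itself. So the
inhomogeneous Gagliardo-Nirenberg inequality applies to $w$ on each annulus, and there
are no averages to subtract or to estimate.
\end{itemize}

Apart from the H\"older and Minkowski inequalities, the only result we quote is the
Sobolev embedding on one fixed annulus.

Several ingredients come from earlier work. The substitution in (a) is used for $n=1$ in
\cite[Section 5]{SSS}. For $a=1$, Horiuchi \cite{H,H p=1} uses radial substitutions in
all dimensions, with the same comparison of angular derivatives. Decomposing into dyadic
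annuli, and perturbing $a$ in both directions, go back to \cite{CKN}. Nguyen and
Squassina \cite{NS} avoid spherical means by comparing the averages over consecutive
annuli and absorbing a geometric factor. Observation (b) is a pointwise form of that
comparison, and it is akin to Hardy inequalities for differences, see e.g. \cite{BEG}.
Another proof of Theorem A is due to Li and Yan \cite{LY}, who also use sums of disjoint
bumps as test functions. As far as we know, the new points here are the use of (a) for
$a<1$, $n\ge2$, and the use of (b) to dispense with averages.

\medskip
\noindent
{\bf Outline of the paper}: \S\ref{S Pre} contains the change of variables and the
statement of the unweighted Gagliardo-Nirenberg inequality. Necessity is proved in
\S\ref{S Nec} and sufficiency in \S\ref{S Suf}. In \S\ref{S App} we derive the
Gagliardo-Nirenberg inequality, in the form we use, from the Sobolev embedding.

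\medskip
\noindent
{\bf Notations}: The letter $C$ denotes positive constants independent of the functions
and of the index $k$. We write
\begin{align*}
\Omega=\Big\{y\in\re^n \,\Big|\, \tfrac12<|y|<1\Big\},\qquad
\frac1\rho=\frac ap+\frac{1-a}q,\qquad \delta=G-aP-(1-a)Q .
\end{align*}
For $0<s<\infty$ we put $\|f\|_s=\big(\int_{\re^n}|f(y)|^s\,|y|^{-n}dy\big)^{1/s}$,
so that
\begin{align}\label{dil}
\big\||y|^c f(\la y)\big\|_s=\la^{-c}\,\big\||y|^cf(y)\big\|_s\qquad(\la>0,\ c\in\re).
\end{align}
The norms of $L^s(\Omega)$ and $W^{1,p}(\Omega)$ refer to Lebesgue measure. Let $X$ be the
set of bounded functions $v\in C^1(\re^n\setminus\{0\})$ which vanish for $|y|\ge1$. For
$v\in X$ we set
\begin{align*}
N(v)=\big\||y|^Gv\big\|_r,\qquad D(v)=\big\||y|^{P+1}\nabla v\big\|_p,\qquad
M(v)=\big\||y|^Qv\big\|_q .
\end{align*}
Since $G,Q>0$, both $N(v)$ and $M(v)$ are finite.

%
%
\section{Preliminaries}\label{S Pre}

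\subsection{From logarithms to powers}

The map $\Phi(y)=Re^{1-1/|y|}\,y/|y|$ is a diffeomorphism of $B_1\setminus\{0\}$ onto
$B_R\setminus\{0\}$. If $u\in C_0^\infty(B_R)$, then $v=u\circ\Phi$, extended by zero,
belongs to $X$.

\begin{lemma}\label{lem change}
Let $u\in C_0^\infty(B_R)$ and $v=u\circ\Phi$. The first and third integrals in
\eqref{CCKN} equal $N(v)^r$ and $M(v)^q$. The second is at least $D(v)^p$, with equality
when $u$ is radial.
\end{lemma}

\begin{proof}
Write $y=t\w$ and $x=\Phi(y)=s\w$ with $|\w|=1$. Then $\log\frac{eR}{s}=\frac1t$ and
$\frac{ds}{s}=\frac{dt}{t^2}$. Hence
\begin{align*}
\frac{dx}{|x|^n(\log\frac{eR}{|x|})^c}=|y|^{c-1}\frac{dy}{|y|^n}\quad(c\in\re),
\qquad s\,\pd_su=t^2\pd_tv .
\end{align*}
Let $\nabla_\w$ be the gradient on the unit sphere, which is zero if $n=1$. As $t<1$,
\begin{align}\label{grad}
|x|^2|\nabla u|^2=t^4|\pd_tv|^2+|\nabla_\w v|^2
\ge t^4|\pd_tv|^2+t^2|\nabla_\w v|^2=|y|^4|\nabla v|^2,
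\end{align}
with equality for radial $u$. The claims follow because $\gamma-1=Gr$, $\beta-1=Qq$ and
$\alpha-1+2p=(P+1)p$.
\end{proof}

\subsection{The unweighted inequality on an annulus}

The following is the classical Gagliardo-Nirenberg inequality \cite{G,N}, in a form that
allows $r<1$ and strict inequality between the exponents. A proof is given in
\S\ref{S App}.

\begin{prop}\label{Prop GN}
Let $p,q\ge1$, $r>0$ and $0<b\le1$ satisfy
\begin{align}\label{adm}
\frac1r\ge\frac bp+\frac{1-b}q-\frac bn .
\end{align}
Then $\|f\|_{L^r(\Omega)}\le C\,\|f\|_{W^{1,p}(\Omega)}^b\|f\|_{L^q(\Omega)}^{1-b}$ for all
$f\in C^1(\overline\Omega)$.
\end{prop}

%
%
\section{Necessity part of Theorem \ref{Thm CCKN}}\label{S Nec}

Assume \eqref{CCKN}. Fix a radial function $0\not\equiv\phi\in C_0^\infty(\Omega)$. For a
finite sequence $(c_k)_{k\ge0}$, let $v(y)=\sum_kc_k\phi(2^ky)$. Then $u=v\circ\Phi^{-1}$
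is a radial function in $C_0^\infty(B_R\setminus\{0\})$. The summands of $v$ have disjoint
supports, so Lemma \ref{lem change} and \eqref{dil} turn \eqref{CCKN} into
\begin{align*}
\big\|(2^{-kG}c_k)\big\|_{\ell^r}\le C\,\big\|(2^{-kP}c_k)\big\|_{\ell^p}^a\,
\big\|(2^{-kQ}c_k)\big\|_{\ell^q}^{1-a}.
\end{align*}
A sequence with one nonzero term gives $2^{-k\delta}\le C$ for all $k\ge0$, which is
\eqref{C1}. If $P=G=Q$, the choice $c_k=2^{kG}$ for $0\le k<m$ gives
$m^{1/r}\le Cm^{1/\rho}$ for all $m\in\N$, which is \eqref{C3}.

Next take $u(x)=\psi(\la(x-x_0))$, where $0\not\equiv\psi\in C_0^\infty(B_{R/4})$,
$|x_0|=R/2$ and $\la\ge1$. The support lies in $\{R/4\le|x|\le3R/4\}$, where the weights
are bounded above and below by positive constants. Thus $\la^{-n/r}\le C\la^{a-n/\rho}$
for all $\la\ge1$, which is \eqref{C2}. \qed

%
%
\section{Sufficiency part of Theorem \ref{Thm CCKN}}\label{S Suf}

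By Lemma \ref{lem change}, it remains to prove the following statement about power weights.

\begin{theorem}\label{Thm power}
Let $0<a\le1$, $p,q\ge1$, $r>0$, $P\in\re$ and $G,Q>0$ satisfy \eqref{C1}--\eqref{C3},
with $Q=G$ if $a=1$. Then
\begin{align*}
N(v)\le C\,D(v)^aM(v)^{1-a}\qquad(v\in X).
\end{align*}
\end{theorem}

\begin{proof}
Write $N,D,M$ for $N(v),D(v),M(v)$. We may assume $v\not\equiv0$ and $D<\infty$, so that
all three numbers are positive and finite.

\medskip
\noindent
{\bf [Step 1: The dilation difference]} Let
\begin{align*}
w(y)=v(y)-v(2y),
\end{align*}
which again belongs to $X$. With $\theta=\min\{1,r\}$, the functional $\|\cdot\|_r^\theta$
is subadditive. So \eqref{dil} gives
\begin{align*}
N^\theta\le N(w)^\theta+2^{-G\theta}N^\theta .
\end{align*}
Since $G>0$, the last term can be absorbed, and $N\le C\,N(w)$. The triangle inequality
and \eqref{dil} also give $D(w)\le(1+2^{-P})D$ and $M(w)\le(1+2^{-Q})M$. Finally,
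$|w(y)|\le\int_1^2|y|\,|(\nabla v)(\la y)|\,d\la$. By Minkowski's inequality and
\eqref{dil},
\begin{align*}
\big\||y|^Pw\big\|_p\le D\int_1^2\la^{-P-1}\,d\la .
\end{align*}
Altogether, whatever the sign of $P$,
\begin{align}\label{w}
N\le C\,N(w),\qquad D(w)+\big\||y|^Pw\big\|_p\le CD,\qquad M(w)\le CM .
\end{align}

\noindent
{\bf [Step 2: Dyadic annuli]} For $k\ge0$ let $w_k(y)=w(2^{-k}y)$ on $\overline\Omega$, and
put
\begin{align*}
N_k=2^{-kG}\|w_k\|_{L^r(\Omega)},\quad D_k=2^{-kP}\|w_k\|_{W^{1,p}(\Omega)},\quad
M_k=2^{-kQ}\|w_k\|_{L^q(\Omega)} .
\end{align*}
The annuli $2^{-k}\Omega$ partition $B_1$ up to a null set, and $|y|$ is comparable to
$2^{-k}$ on the $k$-th one. After rescaling each annulus to $\Omega$, \eqref{w} becomes
\begin{align}\label{seq}
N\le C\|(N_k)\|_{\ell^r},\qquad \|(D_k)\|_{\ell^p}\le CD,\qquad \|(M_k)\|_{\ell^q}\le CM .
\end{align}
In particular $D_k\le CD$ and $M_k\le CM$. For each $b\in(0,1]$ satisfying \eqref{adm},
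Proposition \ref{Prop GN} applied to $w_k$ gives
\begin{align}\label{local}
N_k\le C\,2^{-k\delta}\,2^{k(b-a)(P-Q)}\,D_k^{\,b}M_k^{1-b}.
\end{align}
By \eqref{C2} we may take $b=a$, and by \eqref{C1} we have $\delta\ge0$.

\medskip
\noindent
{\bf [Step 3: Summation]} By \eqref{seq}, it suffices to show that
$\|(N_k)\|_{\ell^r}\le CD^aM^{1-a}$.

\smallskip
\noindent
{\bf (I) The case $r\ge\rho$.} By \eqref{local} with $b=a$, H\"older's inequality and
\eqref{seq},
\begin{align*}
\|(N_k)\|_{\ell^r}\le\|(N_k)\|_{\ell^\rho}
\le C\|(D_k)\|_{\ell^p}^a\|(M_k)\|_{\ell^q}^{1-a}\le CD^aM^{1-a}.
\end{align*}

\noindent
{\bf (II) The case $r<\rho$ and $\delta>0$.} With $b=a$ we get
$N_k\le C2^{-k\delta}D^aM^{1-a}$, and we sum a geometric series.

\smallskip
\noindent
{\bf (III) The case $r<\rho$ and $\delta=0$.} Here $P\ne Q$ and $a<1$. Indeed, otherwise
$\delta=0$ would force $P=G=Q$, contrary to \eqref{C3}. As $r<\rho$, inequality \eqref{adm}
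is strict at $b=a$. So we can fix $\ep>0$ such that both values $b=a\pm\ep$ lie in $(0,1)$
and satisfy \eqref{adm}. Using both in \eqref{local}, we obtain
\begin{align*}
N_k\le CD^aM^{1-a}\min\{\xi_k,\xi_k^{-1}\}^{\ep},\qquad\text{where}\quad
\xi_k=2^{k(P-Q)}\,\frac DM .
\end{align*}
The sequence $(\xi_k)$ is geometric with ratio $2^{P-Q}\ne1$. Summing separately over
$\xi_k\le1$ and $\xi_k>1$, we find
\begin{align*}
\sum_{k\ge0}\min\{\xi_k,\xi_k^{-1}\}^{\ep r}\le\frac{2}{1-2^{-\ep r|P-Q|}},
\end{align*}
whatever the value of $D/M$. This proves Theorem \ref{Thm power}, and with it
Theorem \ref{Thm CCKN}.
\end{proof}

\begin{remark}
For $P>-1$, Theorem \ref{Thm power} is essentially the ball version of Theorem A, which is
deduced from Theorem A in \cite[Proposition 2]{SSS}. The direct proof above lets us argue
in the opposite direction. Take $P=\frac{\alpha+n-p}{p}$, $Q=\frac{\beta+n}{q}$ and
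$G=\frac{\gamma+n}{r}$. Under the conditions of Theorem A we have $\delta=0$, so its
inequality is dilation invariant and the support of $u$ may be assumed to lie in $B_1$.
Thus the sufficiency part of Theorem A follows as well.
\end{remark}

\begin{remark}
By \eqref{grad}, inequality \eqref{CCKN} remains true when the angular part of $\nabla u$ is
divided by $\log\frac{eR}{|x|}$. The map $\Phi$ conjugates the nonlinear scaling of
\cite{SSS} to ordinary dilation, and the modified gradient term, which is exactly $D(v)^p$,
is homogeneous under this scaling also for nonradial functions.
\end{remark}

%
%
\section{Appendix: Proof of Proposition \ref{Prop GN}}\label{S App}

We follow the standard method of applying the Sobolev inequality to powers of $|f|$. Write
$|f|_s=\|f\|_{L^s(\Omega)}$, $K=\|f\|_{W^{1,p}(\Omega)}$ and $\kappa=\frac1p-\frac1n$. We use
the Sobolev embedding on the smooth bounded set $\Omega$
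\cite[Theorem 8.8 and Corollary 9.14]{Brezis}:
\begin{align}\label{Sob}
|f|_s\le CK\qquad\text{if } 0<s<\infty \text{ and } \frac1s\ge\kappa,\quad
\text{or if } s=\infty \text{ and } n=1 .
\end{align}
Small values of $s$ are included because $\Omega$ has finite measure.

\begin{proof}[Proof of Proposition \ref{Prop GN}]
Suppose first that $\frac1r>\frac{1-b}q$, and define $s\in(0,\infty)$ by
$\frac1r=\frac bs+\frac{1-b}q$. Then $\frac1s\ge\kappa$ by \eqref{adm}. H\"older's inequality
and \eqref{Sob} give $|f|_r\le|f|_s^b|f|_q^{1-b}\le CK^b|f|_q^{1-b}$.

Suppose now that $\frac1r\le\frac{1-b}q$. Then $r>q$, and \eqref{adm} gives $\kappa\le0$,
that is, $p\ge n$. For $s\in[q,\infty]$ define $b(s)\in[0,1]$ by
$\frac1s=b(s)\kappa+\frac{1-b(s)}q$. Call $s$ \emph{good} if
\begin{align*}
|f|_s\le C K^{b(s)}|f|_q^{1-b(s)}\qquad\text{for all } f\in C^1(\overline\Omega).
\end{align*}
Clearly $q$ is good. Since $b(s)$ is affine in $\frac1s$, the good exponents form an interval
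by H\"older's inequality. Let $s<\infty$ be good, and put $m=1+s(1-\frac1p)$ and
$s^*=\frac{mn}{n-1}$, with $s^*=\infty$ if $n=1$. The embedding
$W^{1,1}(\Omega)\subset L^{n/(n-1)}(\Omega)$, applied to $|f|^m$, and H\"older's inequality give
\begin{align*}
|f|_{s^*}^m\le C\int_\Omega|f|^{m-1}\big(|f|+|\nabla f|\big)\,dy\le CK\,|f|_s^{m-1}.
\end{align*}
As $\frac m{s^*}=\kappa+\frac{m-1}s$, we have $m\,b(s^*)=1+(m-1)b(s)$, so $s^*$ is good.
Moreover $s^*\ge s+1$ because $p\ge n$. Therefore every $s\in[q,\infty)$ is good, and in
particular $r$ is. Finally, \eqref{adm} says that $b(r)\le b$, and $|f|_q\le CK$ by
\eqref{Sob}. Hence
\begin{align*}
|f|_r\le CK^{b(r)}|f|_q^{b-b(r)}|f|_q^{1-b}\le CK^b|f|_q^{1-b},
\end{align*}
as claimed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brezis}
Brezis, H., {\it Functional analysis, Sobolev spaces and partial differential equations},
Universitext, Springer, New York, 2011.

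\bibitem{BEG}
Burenkov, V. I., Evans, W. D., Goldman, M. L.,
{\it On weighted Hardy and Poincar\'e-type inequalities for differences},
J. Inequal. Appl. \textbf{1} (1997), no. 1, 1--10.

\bibitem{CKN}
Caffarelli, L., Kohn, R., Nirenberg, L.,
{\it First order interpolation inequalities with weights},
Compositio Math. \textbf{53} (1984), no. 3, 259--275.

\bibitem{G}
Gagliardo, E., {\it Ulteriori propriet\`a di alcune classi di funzioni in pi\`u variabili},
Ricerche Mat. \textbf{8} (1959), 24--51.

\bibitem{H}
Horiuchi, T., {\it On general Caffarelli-Kohn-Nirenberg type inequalities involving
non-doubling weights}, Sci. Math. Jpn., e-2022-10; arXiv:2210.17173.

\bibitem{H p=1}
Horiuchi, T., {\it On general Caffarelli-Kohn-Nirenberg type inequalities involving
non-doubling weights in the case of $p=1$}, arXiv:2512.21492.

\bibitem{HK}
Horiuchi, T., Kumlin, P., {\it On the Caffarelli-Kohn-Nirenberg-type inequalities involving
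critical and supercritical weights}, Kyoto J. Math. \textbf{52} (2012), no. 4, 661--742.

\bibitem{Leray}
Leray, J., {\it \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques
probl\`emes que pose l'hydrodynamique}, J. Math. Pures Appl. \textbf{12} (1933), 1--82.

\bibitem{LY}
Li, Y. Y., Yan, X., {\it Anisotropic Caffarelli-Kohn-Nirenberg type inequalities},
Adv. Math. \textbf{419} (2023), 108958; arXiv:2112.00217.

\bibitem{NS}
Nguyen, H.-M., Squassina, M., {\it On Hardy and Caffarelli-Kohn-Nirenberg inequalities},
J. Anal. Math. \textbf{139} (2019), 773--797; arXiv:1801.06329.

\bibitem{N}
Nirenberg, L., {\it On elliptic partial differential equations},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) \textbf{13} (1959), 115--162.

\bibitem{SSS}
Sano, M., Shaimerdenov, Y., Sugimura, H., {\it Critical Caffarelli-Kohn-Nirenberg
inequalities via nonlinear scaling argument}, arXiv:2609.28038.

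\end{thebibliography}
\end{document}
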